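\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Uad}{U_{ad}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Piecewise M-Stationarity in the Optimal Control of a Semidiscrete Cahn--Hilliard--Navier--Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the distributed control of a time-discrete Cahn--Hilliard--Navier--Stokes system with non-matched densities and the double-obstacle potential. Hinterm\"uller, Keil and Wegner derived limiting $\varepsilon$-almost C-stationarity for this problem. We prove that every local minimizer is M-stationary, for any convex set of admissible controls and any number of time steps. More precisely, there is an M-stationary multiplier for every branch of the complementarity condition, and this property is equivalent to B-stationarity. An example with box constraints shows that strong stationarity can fail at a unique global minimizer. Without control constraints, the strong sign conditions can be met wherever the preceding order parameter has a nonzero gradient. The argument also yields M-stationarity for the control-constrained obstacle problem in every dimension.
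\end{abstract}

\section{Introduction}

We study necessary optimality conditions for the control of two immiscible, incompressible fluids with different densities. The flow is described by the diffuse interface model of Abels, Garcke and Gr\"un \cite{AGG},
\begin{align*}
\partial_t\varphi+v\cdot\nabla\varphi-\dv(m(\varphi)\nabla\mu)&=0,\\
\mu+\Delta\varphi+\kappa\varphi&\in\partial\Psi_0(\varphi),\\
\partial_t(\rho(\varphi)v)+\dv(v\otimes\nu)-\dv(2\eta(\varphi)\epsilon(v))+\nabla P-\mu\nabla\varphi&=u,\qquad \dv v=0,
\end{align*}
with a no-slip condition for the velocity $v$ and homogeneous Neumann conditions for the order parameter $\varphi$ and the chemical potential $\mu$. Here $P$ is the pressure, $\epsilon(v)$ the symmetric gradient, $m$ the mobility and $\eta$ the viscosity. The density $\rho$ is affine in $\varphi$, and $\nu=\rho(\varphi)v-\rho'm(\varphi)\nabla\mu$ is the mass flux. The force $u$ is the control.

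For the double-obstacle potential, $\Psi_0$ is the indicator function of the interval between the two pure phases, and the second relation is a variational inequality. Minimizing an objective over a time discretization of the system is therefore a mathematical program with equilibrium constraints. The usual multiplier systems for such programs are, in increasing strength, weak, C-, M- and strong stationarity; see \cite{SS}. They differ in the sign conditions on the biactive set, where an obstacle is touched and the constraint force vanishes. B-stationarity is the primal condition that the directional derivative of the reduced objective is nonnegative in all feasible directions.

The problem treated here was introduced by Hinterm\"uller, Keil and Wegner \cite{HKW}. They proved existence of optimal controls and showed that limits of minimizers of regularized problems are limiting $\varepsilon$-almost C-stationary. Hinterm\"uller and Keil \cite{HK} later computed the directional derivative of the control-to-state map and deduced from B-stationarity a system which they call strong stationarity. In the form given in \cite[Section 3]{GHHK}, that result concerns a single time step without control constraints. It contains an explicit sign condition on the multiplier of the obstacle constraint, while the condition on the adjoint state is expressed through an auxiliary operator. In this paper, strong stationarity always means the explicit system of Mignot and Puel \cite{MP}. In the presence of control constraints we know of no improvement of \cite{HKW}.

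The same gap is present for the classical obstacle problem. With control constraints, its minimizers need not be strongly stationary \cite{W14}. M-stationarity is known in one space dimension \cite{JO,W16}. In higher dimensions Wachsmuth \cite{W16} obtained it under the assumption that certain regularized adjoint states converge in capacity, and the limiting normal cone is too large to remove this assumption \cite{HW18}. In finite dimensions, Harder \cite{H21} used the Poincar\'e--Miranda theorem to combine the multipliers of the individual branches into multipliers satisfying conditions stronger than M-stationarity. The equivalence of B-stationarity and \emph{piecewise M-stationarity} in finite dimensions can be found in \cite{WB}. Harder and Wachsmuth \cite{HW21} obtained M-stationarity by convex combinations for a class of problems in Lebesgue spaces, under pointwise bounds on the multipliers.

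We prove this equivalence for the problem of \cite{HKW}, with no assumption on the biactive set (Theorem \ref{T:main}). Every local minimizer is thus M-stationary, and every condition derived from B-stationarity is a consequence of our system. The idea of combining branch multipliers by a fixed point theorem is Harder's. In Sobolev spaces the sign conditions cannot be treated point by point. The new step is to compare the adjoint state with the solution of an auxiliary semilinear equation, whose sign properties survive weak limits. The same proof removes the convergence assumption of \cite{W16} (Corollary \ref{C:obstacle}).

Section 2 describes the problem, and Section 3 its linearization. Section 4 defines the stationarity systems and constructs weak multipliers. The fixed point argument is given in Section 5 and is applied in Section 6. Section 7 shows that strong stationarity fails in general and that, without control constraints, it holds on the diffuse interface.

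\section{The semi-discrete system and the optimal control problem}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded domain with $C^2$ boundary, $\tau>0$ the step size and $M\ge2$ the number of time levels. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and set
\begin{gather*}
V=\{v\in H^1_0(\Omega;\R^N):\dv v=0\},\qquad H=H^1(\Omega)^M,\\
Y=H\times H\times V^{M-1},\qquad U=L^2(\Omega;\R^N)^{M-1}.
\end{gather*}
Components in $H$ are numbered $0,\dots,M-1$, and those in $V^{M-1}$ and $U$ are numbered $1,\dots,M-1$. Pairings of tuples are summed over the levels. As in \cite{HKW}, the order parameter is shifted by its conserved mean, so that the pure phases are $\psi_1<0<\psi_2=\psi_1+2$. Let $K=\{\phi\in H^1(\Omega):\psi_1\le\phi\le\psi_2\}$, and let $\mathbb K$ consist of the elements of $K$ with mean zero.

\begin{assumption}\label{A}
\begin{enumerate}
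\item We have $\kappa>0$. The functions $m,\eta\in C^2(\R)$ have positive lower bounds and are bounded together with their first two derivatives.
\item The function $\rho$ is affine with slope $\rho'$, and $0<\rho(\psi_1)\le\rho(\psi_2)$.
\item The initial data satisfy $\varphi_{-1}\in\mathbb K\cap H^2(\Omega)$, $\partial_n\varphi_{-1}=0$ and $v_0\in V\cap H^2(\Omega;\R^N)$.
\item The set $\Uad\subset U$ is convex, and $\J:Y\times U\to\R$ is Fr\'echet differentiable.
\end{enumerate}
\end{assumption}

\begin{definition}[Semi-discrete system]\label{D:state}
An element $x=(\varphi,\mu,v)\in Y$ with components in $H^2$ is a \emph{state} for $u\in U$ if there is $a\in L^2(\Omega)^M$ such that
\begin{equation}\label{VI}
\varphi_i\in K,\qquad (a_i,\phi-\varphi_i)\le0\quad\forall\phi\in K,
\end{equation}
and, for all $p,r\in H^1(\Omega)$ and $q\in V$,
\begin{align}
\tfrac1\tau(\varphi_i-\varphi_{i-1},p)+(v_i\cdot\nabla\varphi_{i-1},p)+(m(\varphi_{i-1})\nabla\mu_i,\nabla p)&=0,\label{S1}\\
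(\nabla\varphi_i,\nabla r)-(\mu_i+\kappa\varphi_{i-1},r)+(a_i,r)&=0,\label{S2}\\
\tfrac1\tau(\rho(\varphi_{i-1})v_i-\rho(\varphi_{i-2})v_{i-1},q)-(v_i\otimes\nu_{i-1},\nabla q)\qquad&\nonumber\\
+(2\eta(\varphi_{i-1})\epsilon(v_i),\epsilon(q))-(\mu_i\nabla\varphi_{i-1},q)&=(u_i,q).\label{S3}
\end{align}
Here \eqref{VI}--\eqref{S2} hold for $0\le i\le M-1$ and \eqref{S3} holds for $1\le i\le M-1$. Moreover, $(v\otimes\nu,\nabla q)=\int_\Omega v\cdot(\nu\cdot\nabla)q\,dx$ and
\[
\nu_{i-1}=\rho(\varphi_{i-2})v_{i-1}-\rho'm(\varphi_{i-2})\nabla\mu_{i-1}.
\]
\end{definition}

By \eqref{S1}, each $\varphi_i$ has mean zero. Since $\varphi_i$ is continuous, the inactive set $I_i=\{x\in\Omega:\psi_1<\varphi_i(x)<\psi_2\}$ is open and nonempty. We fix $\theta_i\in C_c^\infty(I_i)$ with integral one. By \eqref{VI}, $a_i=0$ on $I_i$, $a_i\ge0$ on $\{\varphi_i=\psi_2\}$ and $a_i\le0$ on $\{\varphi_i=\psi_1\}$, almost everywhere.

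\begin{remark}\label{R:mean}
In \cite{HKW}, $\mu_i$ and the scalar test functions have mean zero, and $\mathbb K$ replaces $K$. The two formulations are equivalent. Given a solution in the sense of \cite{HKW}, add to $\mu_i$ the constant for which $a_i=\Delta\varphi_i+\mu_i+\kappa\varphi_{i-1}$ satisfies $(a_i,\theta_i)=0$. This does not affect \eqref{S1} or \eqref{S3}. For $\phi\in K$ and small $t>0$, the function $\varphi_i+t\big(\phi-\varphi_i-(\phi-\varphi_i,1)\theta_i\big)$ lies in $\mathbb K$, which gives \eqref{VI}. The objectives of \cite{HKW} are covered by composing them with the map that removes the means.
\end{remark}

The following is the only result of \cite{HKW} that we use.

\begin{proposition}[Existence and boundedness of states {\cite[Section 3]{HKW}}]\label{P:HKW}
Every $u\in U$ has a state. If $u$ ranges over a bounded subset of $U$, then the $H^2$-norms of $\varphi_i$, of $v_i$ and of $\mu_i$ minus its mean are uniformly bounded.
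\end{proposition}

The state is unique by Proposition \ref{P:deriv} below, and we denote it by $S(u)$. The optimal control problem is
\begin{equation}
\min\ \hat\J(u):=\J(S(u),u)\quad\text{over }u\in\Uad.\tag{P}
\end{equation}

We regard the elements of $H$ as functions on the disjoint union $\Sigma$ of $M$ copies of $\overline\Omega$, with $(y,z)_H=(\nabla y,\nabla z)+(y,z)$. We write $z^\pm=\max(\pm z,0)$ and $y\wedge z=\min(y,z)$. These operations are continuous and weakly sequentially continuous in $H$.

The following facts of potential theory are standard \cite[Chapter 2]{FOT}. Every $z\in H$ has a quasi-continuous representative, which we always use. It is unique quasi-everywhere (q.e.), that is, up to a set of capacity zero. Inequalities that hold almost everywhere on $\Sigma$ hold q.e., and a convergent sequence in $H$ has a q.e.\ convergent subsequence. A nonnegative $\omega\in H^*$ is a Radon measure which vanishes on sets of capacity zero, and $\dual\omega z=\int z\,d\omega$. All of this, as well as the next lemma, also holds for $H^1_0(\Omega)$ with $\Sigma=\Omega$.

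\begin{lemma}\label{L:cap}
Let $f\in H$ be nonnegative.
\begin{enumerate}
\item[(a)] If $\zeta\in H$ is nonnegative and vanishes q.e.\ on $\{f=0\}$, then $\zeta$ is a limit in $H$ of functions $\zeta_n$ with $0\le\zeta_n\le\zeta\wedge j_nf$, $j_n\in\mathbb N$.
\item[(b)] There is a nonnegative $\omega\in H^*$, concentrated on $\{f=0\}$, such that every $z\in H$ which vanishes $\omega$-a.e.\ vanishes q.e.\ on $\{f=0\}$. We call $\omega$ a \emph{reference measure} for $\{f=0\}$.
\item[(c)] If $\omega\in H^*$ is nonnegative and $z_n\rightharpoonup z$ in $H$, then $z_n\to z$ in $L^1(\omega)$.
\end{enumerate}
\end{lemma}

These statements are classical, and (a) is essentially contained in \cite{Mi}. A proof is included in the appendix.

\section{Directional differentiability of the state}

We fix $\bar u\in\Uad$, a state $\bar x=(\varphi,\mu,v)$ for it, and the corresponding $a$. The active set $A\subset\Sigma$ is the union of the disjoint compact sets $\{\varphi=\psi_1\}$ and $\{\varphi=\psi_2\}$. Choose a smooth function $\sigma$ on $\Sigma$ which equals $1$ on the first set and $-1$ on the second. The function $b=(\varphi-\psi_1)\wedge(\psi_2-\varphi)\in H$ is nonnegative, and $A=\{b=0\}$. With the measure $\varpi=|a|\,dx$, which is concentrated on $A$, put
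\begin{equation}\label{ideals}
H_A=\{z\in H:z=0\text{ q.e.\ on }A\}\ \subset\ H_a=\{z\in H:z=0\ \varpi\text{-a.e.}\}.
\end{equation}
The critical cone and its complementarity set are
\[
\K=\{z\in H_a:\sigma z\ge0\text{ q.e.\ on }A\},\qquad
\C=\{(z,\xi)\in\K\times\K^\circ:\dual\xi z=0\},
\]
where $\K^\circ=\{\xi\in H^*:\dual\xi z\le0\ \forall z\in\K\}$. The cone $\K$ is a product of cones $\K_i$. It contains the subspace $H_A$, so every $\xi\in\K^\circ$ vanishes on $H_A$.

For $\pi=(p,r,q)\in Y$, the sum of \eqref{S1}--\eqref{S3} over all levels has the form $\dual{E(x)}\pi+(a,r)=(u,q)$. The linearization of $E$ at $\bar x$ in the direction $y=(z,w,d)\in Y$ is
\[
\dual{Ly}\pi=\sum_{i=0}^{M-1}\big(B_i(y_i,\pi_i)+R_i(y,\pi_i)\big),
\]
where
\begin{align*}
B_i={}&\tfrac1\tau(z_i,p_i)+(d_i\cdot\nabla\varphi_{i-1},p_i)+(m(\varphi_{i-1})\nabla w_i,\nabla p_i)+(\nabla z_i,\nabla r_i)-(w_i,r_i)\\
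&+\tfrac1\tau(\rho(\varphi_{i-1})d_i,q_i)-(d_i\otimes\nu_{i-1},\nabla q_i)+(2\eta(\varphi_{i-1})\epsilon(d_i),\epsilon(q_i))\\
&-(w_i\nabla\varphi_{i-1},q_i),\\[2pt]
R_i={}&-\tfrac1\tau(z_{i-1},p_i)+(v_i\cdot\nabla z_{i-1},p_i)+(m'(\varphi_{i-1})z_{i-1}\nabla\mu_i,\nabla p_i)-\kappa(z_{i-1},r_i)\\
&+\tfrac1\tau(\rho'z_{i-1}v_i-\rho'z_{i-2}v_{i-1}-\rho(\varphi_{i-2})d_{i-1},q_i)-(v_i\otimes\dot\nu_{i-1},\nabla q_i)\\
&+(2\eta'(\varphi_{i-1})z_{i-1}\epsilon(v_i),\epsilon(q_i))-(\mu_i\nabla z_{i-1},q_i),\\[2pt]
\dot\nu_{i-1}={}&\rho'z_{i-2}v_{i-1}+\rho(\varphi_{i-2})d_{i-1}-\rho'm'(\varphi_{i-2})z_{i-2}\nabla\mu_{i-1}-\rho'm(\varphi_{i-2})\nabla w_{i-1}.
\end{align*}
Terms containing $z_{-1}$, $d_0$ or $q_0$ are omitted, and $R_0=0$. Note that $R_i$ involves only levels of $y$ before $i$.

Let $W$ be the space of all $x\in Y$ with components in $W^{1,4}(\Omega)\subset C(\overline\Omega)$. By H\"older's inequality and $H^1\subset L^4$, the same formulas define an operator $L(x)\in\mathcal L(Y,Y^*)$ for every $x\in W$. It depends continuously on $x\in W$, and
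\begin{equation}\label{mean}
E(x)-E(\bar x)=\Big(\int_0^1L(\bar x+s(x-\bar x))\,ds\Big)(x-\bar x).
\end{equation}

Equation \eqref{S1} gives $\dv\nu_{i-1}=-(\rho(\varphi_{i-1})-\rho(\varphi_{i-2}))/\tau$. Hence, for $i\ge1$,
\[
\tfrac1\tau(\rho(\varphi_{i-1})d_i,d_i)-(d_i\otimes\nu_{i-1},\nabla d_i)=\tfrac1{2\tau}\int_\Omega(\rho(\varphi_{i-1})+\rho(\varphi_{i-2}))|d_i|^2dx\ge0 .
\]
The coupling terms in $B_i$ cancel for $\pi_i=(w_i,z_i/\tau,d_i)$, and Korn's inequality yields $c>0$ with
\begin{equation}\label{coerc}
B_i\big(y_i,(w_i,z_i/\tau,d_i)\big)\ge c\big(\|\nabla z_i\|^2+\|\nabla w_i\|^2+\|d_i\|_{H^1}^2\big).
\end{equation}

\begin{lemma}[Stability of the linearized system]\label{L:stab}
Let $y\in Y$, $\xi\in H^*$ and $F\in Y^*$ satisfy $\dual{Ly}\pi+\dual\xi r=\dual F\pi$ for all $\pi\in Y$. Suppose that $\dual{\xi_i}{z_i}\ge0$ and $\dual{\xi_i}{\theta_i}=0$ for all $i$. Then $\|y\|_Y+\|\xi\|_{H^*}\le C\|F\|_{Y^*}$, where $C$ is independent of $y$, $\xi$ and $F$.
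\end{lemma}

\begin{proof}
We use induction over $i$. Moving $R_i$ to the right gives $B_i(y_i,\pi_i)+\dual{\xi_i}{r_i}=\dual{F_i}{\pi_i}$, with $\|F_i\|\le C\|F\|$ by the induction hypothesis. The choices $\pi_i=(1,0,0)$ and $\pi_i=(0,\theta_i,0)$ show that
\[
|(z_i,1)|\le C\|F\|,\qquad |(w_i,\theta_i)|\le C(\|\nabla z_i\|+\|F\|).
\]
By Poincar\'e's inequality, the norm of $y_i$ is at most $C(\|\nabla z_i\|+\|\nabla w_i\|+\|d_i\|_{H^1}+\|F\|)$. Now $\pi_i=(w_i,z_i/\tau,d_i)$ and \eqref{coerc} bound $y_i$. The equation then bounds $\xi_i$.
\end{proof}

The difference of two pairs in $\C$ satisfies the two conditions on $\xi$ in this lemma. The next result follows the method of Mignot \cite{Mi} and Haraux \cite{Ha}. For a single time step it is due to \cite{HK}.

\begin{proposition}[Directional derivative]\label{P:deriv}
The state is unique. For every $h\in U$ there is exactly one pair $(y^h,\xi^h)\in Y\times H^*$ with
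\begin{equation}\label{lin}
\dual{Ly^h}\pi+\dual{\xi^h}r=(h,q)\quad\forall\pi\in Y,\qquad (z^h,\xi^h)\in\C .
\end{equation}
With the partial derivatives of $\J$ taken at $(\bar x,\bar u)$, we have
\begin{equation}\label{dirder}
\hat\J'(\bar u;h)=\dual{\J_x}{y^h}+(\J_u,h).
\end{equation}
\end{proposition}

\begin{proof}
1. Suppose that two states for $\bar u$, with multipliers $a$ and $\tilde a$, agree before level $i$. Their difference satisfies $B_i(y_i,\pi_i)+(a_i-\tilde a_i,r_i)=0$. By \eqref{VI}, \eqref{coerc} and conservation of the mean, $z_i=0$, $d_i=0$, and $w_i=a_i-\tilde a_i$ is constant. This constant vanishes on $I_i$. Hence the state is unique.

2. For $t>0$ let $x^t=S(\bar u+th)$, with multiplier $a^t$. By Proposition \ref{P:HKW}, after removal of the means of $\mu^t$, the states are relatively compact in $W$ as $t\to0$. Every limit point solves the mean-zero formulation for $\bar u$, and is therefore determined by step 1. In particular $\varphi^t\to\varphi$ uniformly, so $(a_i^t,\theta_i)=0$ for small $t$. Taking $r=\theta_i$ in \eqref{S2} shows that the means of $\mu^t$ converge as well. Thus $x^t\to\bar x$ in $W$.

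3. Put $y^t=(x^t-\bar x)/t$ and $\xi^t=(a^t-a)/t$. By \eqref{mean},
\[
\dual{Ly^t}\pi+\dual{\xi^t}r=(h,q)+\dual{F^t}\pi,\qquad\|F^t\|_{Y^*}=o(1)\|y^t\|_Y .
\]
Lemma \ref{L:stab} applies because of \eqref{VI}, so $(y^t,\xi^t)$ is bounded. Any weak limit point $(y,\xi)$ solves the equation in \eqref{lin}.

4. We show that $(z,\xi)\in\C$. The inequality $\sigma z^t\ge0$ q.e.\ on $A$ passes to the limit. By \eqref{VI},
\[
0\ge(a,z^t)=(a^t,z^t)-t\dual{\xi^t}{z^t}\ge-Ct .
\]
Hence $(a,z)=0$. As $az\le0$ a.e., we obtain $z\in\K$.

Apply Lemma \ref{L:cap}(a) to the positive and negative parts of an element of $\K$, with $f=\psi_2-\varphi$ and $f=\varphi-\psi_1$, respectively. This shows that every element of $\K$ is a limit of functions $\zeta\in H_a$ with $\varphi+\zeta/j\in K^M$ for some $j\in\mathbb N$. For such $\zeta$, \eqref{VI} gives
\[
\dual{\xi^t}\zeta=\tfrac1t(a^t,\zeta)\le j(a^t,z^t)\le jt\dual{\xi^t}{z^t}\to0 .
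\]
So $\xi\in\K^\circ$. Finally, \eqref{S2} yields
\[
0\le\dual{\xi^t}{z^t}=\sum_i\big((w_i^t+\kappa z_{i-1}^t,z_i^t)-\|\nabla z_i^t\|^2\big).
\]
The right-hand side is weakly upper semicontinuous. Hence $\dual\xi z\ge0$, and $(z,\xi)\in\C$.

The solution of \eqref{lin} is unique by Lemma \ref{L:stab}, so $y^t\rightharpoonup y^h$. The Fr\'echet differentiability of $\J$ now gives \eqref{dirder}.
\end{proof}

\section{Stationarity concepts and weak multipliers}

Let $T=\R_+(\Uad-\bar u)$. The control $\bar u$ is \emph{B-stationary} if $\hat\J'(\bar u;h)\ge0$ for all $h\in T$. Every local minimizer of (P) is B-stationary.

A \emph{branch} is a set $D=A\cap\{f=0\}$ with $f\in H$. Examples are $\emptyset$, $A$ and all compact subsets of $A$.

\begin{definition}[Multipliers]\label{D:mult}
A pair $(\pi,\lambda)\in Y\times H^*$, $\pi=(p,r,q)$, is a \emph{weak multiplier} if
\begin{gather}
\dual{Ly}\pi+\dual\lambda z=\dual{\J_x}y\qquad\forall y=(z,w,d)\in Y,\label{W1}\\
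(\J_u+q,u-\bar u)\ge0\qquad\forall u\in\Uad,\label{W2}\\
r\in H_a,\qquad\dual\lambda z=0\quad\forall z\in H_A.\label{W3}
\end{gather}
It is an \emph{M-multiplier for the branch $D$} if, in addition,
\begin{equation}\label{M}
\sigma r\ge0\ \text{ q.e.\ on }D,\qquad\dual\lambda z\ge0\quad\forall z\in\K_D(r),
\end{equation}
where
\[
\K_D(r)=\{z\in H_a:z=0\text{ q.e.\ on }D\cap\{r=0\},\ \sigma z\ge0\text{ q.e.\ on }A\cap\{\sigma r\ge0\}\}.
\]
A weak multiplier is \emph{strong} if $r\in\K$ and $-\lambda\in\K^\circ$. We call $\bar u$ \emph{piecewise M-stationary} if there is an M-multiplier for every branch.
\end{definition}

Equation \eqref{W1} is the adjoint system in variational form. The adjoint variables of level $i$ carry the index $i-1$ in \cite{HKW}.

\begin{remark}\label{R:compare}
Read pointwise, \eqref{M} says that at each biactive point either $\sigma r$ and $\sigma\lambda$ are both nonnegative, or one prescribed variable vanishes. This variable is $r$ on $D$ and $\lambda$ outside $D$. M-stationarity only asks that one of the two vanishes. Formally, $r\in\K_D(r)$ and $-\lambda\in\K_D(r)^\circ$. This is M-stationarity in the sense of \cite{W16}, with the biactive set split into $D\cap\{r=0\}$, $\{\sigma r<0\}$ and the rest. For $D=\emptyset$ we also have $-\lambda\in\K^\circ$, and for $D=A$ we also have $r\in\K$.

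A single M-multiplier already sharpens the conditions of \cite[Section 7]{HKW}. Indeed, $ar=0$ a.e., and $\lambda$ vanishes on all of $H_A$, with no exceptional set of measure $\varepsilon$. Moreover, $\dual\lambda{\chi r}\ge0$ for every nonnegative Lipschitz function $\chi$, because $\chi r\in\K_D(r)$. In \cite{HKW} the sign condition concerns only the limit inferior of the regularized pairings, with $\chi=1$.
\end{remark}

By \eqref{W1}, $\lambda$ is a continuous affine function of $\pi$, so we identify a weak multiplier with $\pi$. Let $R=C\|\J_x\|_{Y^*}$ with $C$ from Lemma \ref{L:stab}, and let $\W$ be the set of weak multipliers with $\|\pi\|_Y\le R$. This set is convex and weakly compact.

\begin{lemma}[A multiplier for each complementary pair]\label{L:weak}
Let $\bar u$ be B-stationary. For every $(\bar z,\bar\xi)\in\C$ there is $\pi\in\W$ with $\dual\lambda{\bar z}-\dual{\bar\xi}r\ge0$.
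\end{lemma}

\begin{proof}
Let $\mathcal D$ be the convex cone of all $(y,\xi,h)\in Y\times H^*\times T$ with $z\in\R_+\bar z+H_A$ and $\xi\in\R_+\bar\xi+H_a^\perp$. For each such triple, $(z,\xi)\in\C$. Define the residual $F(y,\xi,h)\in Y^*$ by
\[
\dual{F(y,\xi,h)}\pi=\dual{Ly}\pi+\dual\xi r-(h,q).
\]
Lemma \ref{L:stab}, applied to $(y-y^h,\xi-\xi^h)$, and B-stationarity give
\[
\dual{\J_x}y+(\J_u,h)\ge-R\|F(y,\xi,h)\|\qquad\text{on }\mathcal D .
\]
Therefore
\[
\mathcal V(G)=\inf_{(y,\xi,h)\in\mathcal D}\big\{\dual{\J_x}y+(\J_u,h)+R\|F(y,\xi,h)-G\|\big\}
\]
is a sublinear function on $Y^*$ with $|\mathcal V(G)|\le R\|G\|$. By the Hahn--Banach theorem there is $\pi\in Y$ with $\dual G\pi\le\mathcal V(G)$ for all $G$. In particular $\|\pi\|_Y\le R$. The choice $G=F(y,\xi,h)$ gives
\[
\dual{\J_x-L^*\pi}y-\dual\xi r+(\J_u+q,h)\ge0\qquad\text{on }\mathcal D .
\]
Since $w$ and $d$ are free, $\J_x-L^*\pi$ acts on $z$ only, and this defines $\lambda$. Varying $h\in T$, $z\in H_A$ and $\xi\in H_a^\perp$ separately gives \eqref{W2} and \eqref{W3}. The choice $(z,\xi,h)=(\bar z,\bar\xi,0)$ gives the asserted inequality.
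\end{proof}

\section{Selection of a multiplier}

This section does not use the flow equations. The space $H$ is either $H^1(\Omega)^M$ or $H^1_0(\Omega)$. We are given a nonnegative $b\in H$, the set $A=\{b=0\}$, and a nonnegative $\varpi\in H^*$ concentrated on $A$. The spaces $H_A\subset H_a$ are defined by \eqref{ideals}. Replacing $f$ by $b+|f|$, we write each branch as $D=\{f=0\}$ with $f\ge0$.

For $r\in H_a$ and $\lambda\in H^*$ we consider the conditions
\begin{gather}
r\ge0\ \text{ q.e.\ on }D,\label{Q1}\\
\dual\lambda\zeta\ge0\ \text{ for all nonnegative $\zeta\in H_a$ vanishing q.e.\ on }D\cap\{r=0\},\label{Q2}\\
\dual\lambda{r^-}\le0.\label{Q3}
\end{gather}

\begin{lemma}\label{L:QM}
If $\lambda$ vanishes on $H_A$ and \eqref{Q1}--\eqref{Q3} hold, then \eqref{M} holds with $\sigma=1$.
\end{lemma}

\begin{proof}
Let $z\in\K_D(r)$. Then $\dual\lambda{z^+}\ge0$ by \eqref{Q2}, and it remains to show that $\dual\lambda{z^-}=0$. The function $z^-$ vanishes q.e.\ on $A\cap\{r\ge0\}=\{b+r^-=0\}$. By Lemma \ref{L:cap}(a), it suffices to prove $\dual\lambda\zeta=0$ when $0\le\zeta\le j(b+r^-)$.

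Write $\zeta=\zeta\wedge jb+\zeta'$. The first summand lies in $H_A$, and $0\le\zeta'\le jr^-$. By \eqref{Q2}, $\lambda$ is nonnegative on both $\zeta'$ and $jr^--\zeta'$. By \eqref{Q3}, it is nonpositive on their sum. Hence $\dual\lambda{\zeta'}=0$.
\end{proof}

\begin{theorem}[Selection]\label{T:select}
Let $\W$ be a convex, weakly compact subset of a separable Hilbert space, and let $\pi\mapsto(r_\pi,\lambda_\pi)\in H_a\times H^*$ be continuous and affine on $\W$. Assume the following.
\begin{enumerate}
\item[(i)] Each $\lambda_\pi$ vanishes on $H_A$.
\item[(ii)] The map $\pi\mapsto k_\pi:=\lambda_\pi+(r_\pi,\cdot)_H$ is continuous from the weak topology of $\W$ to the norm topology of $H^*$.
\item[(iii)] For every nonnegative $z\in H_a$ and every nonnegative $\omega\in H^*$ concentrated on $A\cap\{z=0\}$, there is $\pi\in\W$ with $\dual{\lambda_\pi}z+\int r_\pi\,d\omega\ge0$.
\end{enumerate}
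Then for every branch $D$ there is $\pi\in\W$ such that $(r_\pi,\lambda_\pi)$ satisfies \eqref{Q1}--\eqref{Q3}.
\end{theorem}

\begin{proof}
By (iii), $\W$ is nonempty. We give it the weak topology, which is metrizable. Let $\omega_A$ and $\omega_D$ be reference measures for $A$ and $D$, and put $\beta(t)=\min(t^+,1)$.

1. \emph{A comparison function.} Fix $n\in\mathbb N$. For $\pi\in\W$ let $s=s_\pi\in H_a$ solve
\begin{equation}\label{pen}
(s,\zeta)_H+n\int\beta(s-r_\pi)\zeta\,d\omega_A-n\int\beta(-s)\zeta\,d\omega_D=\dual{k_\pi}\zeta\qquad\forall\zeta\in H_a .
\end{equation}
This is the Euler equation of a continuous, strictly convex and coercive functional, so $s_\pi$ exists and is unique. Since $\beta$ is bounded, $s_\pi$ is bounded uniformly in $\pi$.

If $\pi_l\rightharpoonup\pi$, then (ii), Lemma \ref{L:cap}(c) and dominated convergence show that every weak limit point of $s_{\pi_l}$ solves \eqref{pen}. Hence $\pi\mapsto s_\pi$ is weakly continuous. Define
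\begin{gather*}
z_\pi=(r_\pi-s_\pi)^+,\qquad \omega_\pi=\beta(s_\pi-r_\pi)\beta(-r_\pi)\,\omega_A,\\
\Gamma(\pi',\pi)=\dual{\lambda_{\pi'}}{z_\pi}+\int r_{\pi'}\,d\omega_\pi,\qquad
\Phi(\pi)=\|z_\pi\|_H^2+\int r_\pi^-\,d\omega_\pi .
\end{gather*}
By the same arguments, $\Gamma(\pi',\cdot)$ is continuous and $\Phi$ is lower semicontinuous on $\W$. The function $\Gamma(\cdot,\pi)$ is affine.

The measure $\omega_\pi$ is concentrated on $A\cap\{z_\pi=0\}$. So (iii) gives
\begin{equation}\label{cover}
\forall\pi\in\W\ \ \exists\pi'\in\W:\quad\Gamma(\pi',\pi)\ge0 .
\end{equation}
Now test \eqref{pen} with $z_\pi$. As $\beta(s_\pi-r_\pi)z_\pi=0$, we find
\[
\dual{\lambda_\pi}{z_\pi}=\dual{k_\pi}{z_\pi}-(s_\pi,z_\pi)_H-\|z_\pi\|_H^2=-n\int\beta(-s_\pi)z_\pi\,d\omega_D-\|z_\pi\|_H^2 .
\]
Since $r_\pi<0$ holds $\omega_\pi$-a.e., it follows that
\begin{equation}\label{diag}
\Gamma(\pi,\pi)\le-\Phi(\pi)\qquad\forall\pi\in\W .
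\end{equation}

2. \emph{A fixed point.} We claim that $\delta=\min_\W\Phi$ is zero, and we argue as in Browder's fixed point theorem \cite{Br}. If $\delta>0$, then by \eqref{cover} the open sets $\{\Gamma(\pi',\cdot)>-\delta\}$ cover $\W$. Choose a finite subcover, given by $\pi^1,\dots,\pi^l$, and a subordinate partition of unity $\chi_1,\dots,\chi_l$. The map $\pi\mapsto\sum_j\chi_j(\pi)\pi^j$ sends the convex hull of the $\pi^j$ continuously into itself. By Brouwer's theorem it has a fixed point $\pi$. Then
\[
\Gamma(\pi,\pi)=\sum_j\chi_j(\pi)\Gamma(\pi^j,\pi)>-\delta,
\]
which contradicts \eqref{diag}.

Thus for each $n$ there is $\pi_n\in\W$ with $\Phi(\pi_n)=0$. Writing $r_n$, $s_n$, $k_n$ for the associated quantities, this means
\begin{equation}\label{zero}
r_n\le s_n,\qquad\text{and}\qquad r_n\ge0\quad\omega_A\text{-a.e.\ on }\{s_n>r_n\}.
\end{equation}

3. \emph{The limit $n\to\infty$.} Test \eqref{pen} with $s_n-r_n^+$. By \eqref{zero}, and since $r_n$ and $k_n$ are bounded,
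\[
\|s_n\|_H^2+n\int\beta(s_n-r_n)(s_n-r_n)\,d\omega_A+n\int\beta(-s_n)s_n^-\,d\omega_D\le C(1+\|s_n\|_H).
\]
Both integrands are nonnegative, so the left-hand side is bounded. Along a subsequence, $\pi_n\rightharpoonup\pi$ and $s_n\rightharpoonup s$. Then $r_n\rightharpoonup r:=r_\pi$ and $k_n\to k:=k_\pi$. Put $\lambda=\lambda_\pi$.

By \eqref{zero}, $r\le s$. Lemma \ref{L:cap}(c) and Fatou's lemma give $s\le r$ $\omega_A$-a.e.\ and $s\ge0$ $\omega_D$-a.e. By the defining property of reference measures, $s-r\in H_A$ and $s\ge0$ q.e.\ on $D$. For $\zeta\in H_A$, equation \eqref{pen} and (i) give
\[
(s_n,\zeta)_H=\dual{k_n}\zeta=(r_n,\zeta)_H .
\]
Taking $\zeta=s-r$ and passing to the limit, we obtain $s=r$. This proves \eqref{Q1}.

4. \emph{Proof of \eqref{Q3}.} Test \eqref{pen} with $s_n^-$. The integral with respect to $\omega_A$ vanishes, because $s_n>0$ holds $\omega_A$-a.e.\ on $\{s_n>r_n\}$. Hence $\|s_n^-\|_H^2+\dual{k_n}{s_n^-}\le0$. By weak lower semicontinuity,
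\begin{equation}\label{lsc}
\dual\lambda{r^-}=\|r^-\|_H^2+\dual k{r^-}\le0 .
\end{equation}

5. \emph{Proof of \eqref{Q2}.} By \eqref{pen},
\begin{equation}\label{sub}
(s_n,\zeta)_H\le\dual{k_n}\zeta\quad\text{if $\zeta\in H_a$, $\zeta\ge0$, and $\zeta=0$ q.e.\ on }D\cap\{s_n<0\}.
\end{equation}
Let $\zeta\in H_a$ be nonnegative. If $\zeta$ vanishes q.e.\ on $D$, the limit in \eqref{sub} gives $\dual\lambda\zeta\ge0$.

For general $\zeta$, the function $\zeta\wedge s_n^+$ is admissible in \eqref{sub}. We have $s_n^+=\zeta\wedge s_n^++(s_n-\zeta)^+$, and $\zeta\wedge s_n^+=\zeta$ on $\{s_n>\zeta\}$. Therefore
\[
(s_n,\zeta\wedge s_n^+)_H=\|\zeta\wedge s_n^+\|_H^2+((s_n-\zeta)^+,\zeta)_H .
\]
The right-hand side is weakly lower semicontinuous in $s_n$. So $(r,\zeta\wedge r^+)_H\le\dual k{\zeta\wedge r^+}$, that is, $\dual\lambda{\zeta\wedge r^+}\ge0$. By scaling, $\dual\lambda\zeta\ge0$ whenever $0\le\zeta\le jr^+$ for some $j$.

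If $\zeta\in H_a$ and $0\le\zeta\le j(f+r^+)$, then $\zeta=\zeta\wedge jf+(\zeta-jf)^+$. The first summand vanishes on $D$, and the second is at most $jr^+$. Hence $\dual\lambda\zeta\ge0$. By \eqref{Q1}, $\{f+r^+=0\}=D\cap\{r=0\}$ up to a set of capacity zero, so Lemma \ref{L:cap}(a) yields \eqref{Q2}.
\end{proof}

\section{Stationarity conditions for the double-obstacle potential}

We return to problem (P) and prove the main result.

\begin{theorem}[Piecewise M-stationarity]\label{T:main}
Under Assumption \ref{A}, a control $\bar u\in\Uad$ is B-stationary if and only if it is piecewise M-stationary. In this case the M-multipliers can be chosen in $\W$. In particular, every local minimizer of (P) has an M-multiplier for every branch.
\end{theorem}

\begin{proof}
1. Let $\bar u$ be B-stationary. For $\pi\in\W$ put
\begin{equation}\label{flip}
r_\pi=\sigma r,\qquad\dual{\lambda_\pi}z=\dual\lambda{\sigma z}.
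\end{equation}
We verify the assumptions of Theorem \ref{T:select}. Condition (i) and $r_\pi\in H_a$ follow from \eqref{W3}.

For (ii), take $y=(z,0,0)$ in \eqref{W1}. This gives
\[
\dual\lambda z+(r,z)_H=\dual{\J_\varphi}z+(r,z)-\tfrac1\tau(z,p)-\sum_iR_i((z,0,0),\pi_i).
\]
Apart from the first, every term on the right is bilinear in $(z,\pi)$. The two terms $(v_i\cdot\nabla z_{i-1},p_i)$ and $(\mu_i\nabla z_{i-1},q_i)$ are bounded by $C\|z\|_H\|\pi\|_{L^2}$. All others are bounded by $C\|z\|_{L^4}\|\pi\|_Y$. By Rellich's theorem, each of them defines a compact operator from $Y$ to $H^*$. The same holds for the commutator
\[
(\sigma r,z)_H-(r,\sigma z)_H=\int(r\nabla z-z\nabla r)\cdot\nabla\sigma\,dx .
\]
This proves (ii).

If $z$ and $\omega$ are as in (iii), then $(\sigma z,-\sigma\omega)\in\C$, because $\sigma^2=1$ on $A$. So (iii) follows from Lemma \ref{L:weak}.

Given a branch $D$, Theorem \ref{T:select} and Lemma \ref{L:QM} provide $\pi\in\W$ such that $(r_\pi,\lambda_\pi)$ satisfies \eqref{M} with $\sigma$ replaced by $1$. Let $z\in\K_D(r)$. Then $\sigma z$ is an admissible test function in that condition, and $(1-\sigma^2)z\in H_A$. Hence $\dual\lambda z=\dual{\lambda_\pi}{\sigma z}\ge0$, and $\pi$ is an M-multiplier for $D$.

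2. Let $\bar u$ be piecewise M-stationary, let $h\in T$, and write $(y,\xi)=(y^h,\xi^h)$. Take an M-multiplier for $D=A\cap\{z=0\}$. By \eqref{lin}, \eqref{dirder} and \eqref{W1},
\[
\hat\J'(\bar u;h)=(\J_u+q,h)+\dual\lambda z-\dual\xi r .
\]
The first term is nonnegative by \eqref{W2}. So is the second, since $z\in\K_D(r)$. It remains to show that $\dual\xi r\le0$.

Modulo $H_A$ we have $r=\sigma(\sigma r)^+-\sigma(\sigma r)^-$, and $\sigma(\sigma r)^+\in\K$. The function $(\sigma r)^-$ vanishes q.e.\ on $D=\{b+|z|=0\}$. By Lemma \ref{L:cap}(a), it is a limit of functions $\zeta\in H_a$ with $0\le\zeta\le j(b+|z|)$. For these, both $\sigma\zeta$ and $jz-\sigma\zeta$ lie in $\K$. Since $\xi\in\K^\circ$ and $\dual\xi z=0$, we get $\dual\xi{\sigma\zeta}=0$. Therefore $\dual\xi r=\dual\xi{\sigma(\sigma r)^+}\le0$.
\end{proof}

The proof uses the state equation only through Lemma \ref{L:stab}, Proposition \ref{P:deriv} and the compactness in (ii). It therefore also applies to the problem studied in \cite{W16}.

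\begin{corollary}[Obstacle problem with control constraints]\label{C:obstacle}
Let $\Omega$ be a bounded domain of any dimension, and let $\psi\in H^1(\Omega)$ satisfy $\psi^+\in H^1_0(\Omega)$. For $u\in L^2(\Omega)$ let $S(u)$ minimize $\frac12\|\nabla y\|^2-(u,y)$ over $\{y\in H^1_0(\Omega):y\ge\psi\}$. Let $\J$ be Fr\'echet differentiable on $H^1_0(\Omega)\times L^2(\Omega)$, and let $\bar u$ be a local minimizer of $\J(S(u),u)$ over a convex set $\Uad\subset L^2(\Omega)$. Put $\bar y=S(\bar u)$, $A=\{\bar y=\psi\}$, $\varpi=-\Delta\bar y-\bar u$ and $\sigma=1$. Then for every branch $D$ there are $r\in H_0^1(\Omega)$ and $\lambda\in H^{-1}(\Omega)$ which satisfy
\[
-\Delta r+\lambda=\J_y,\qquad(\J_u+r,u-\bar u)\ge0\quad\forall u\in\Uad,
\]
as well as \eqref{W3} and \eqref{M}.
\end{corollary}

\begin{proof}
Take $Y=H=H^1_0(\Omega)$ and $L=-\Delta$, and let $r$ play the role of both $\pi$ and $q$. The measure $\varpi$ is nonnegative and concentrated on $A$. We have $A=\{b=0\}$ for $b=(\bar y-\psi)\wedge b_0$, where $b_0\in H^1_0(\Omega)$ solves $-\Delta b_0=1$.

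By Mignot's theorem \cite{Mi}, $S$ is directionally differentiable, and $z=S'(\bar u;h)$ is characterized by $-\Delta z+\xi=h$ and $(z,\xi)\in\C$. The estimate of Lemma \ref{L:stab} is the coercivity of $-\Delta$. Hence Lemma \ref{L:weak} holds with the same proof. Finally, $k_r=\J_y+(r,\cdot)$ satisfies (ii) by Rellich's theorem. Theorem \ref{T:select} and Lemma \ref{L:QM} give the assertion.
\end{proof}

\section{Strong stationarity}

The multiplier in Theorem \ref{T:main} depends on the branch. Strong stationarity asks for one multiplier that serves all branches at once. We first show that such a multiplier need not exist, even for a tracking-type objective with box constraints. For the obstacle problem, examples of this kind are given in \cite{W14}.

\begin{theorem}[Failure of strong stationarity]\label{T:counter}
Let $N\in\{2,3\}$, $M=2$, $\tau>0$ and $m=\eta=\kappa=1$, and let the densities be arbitrary. There are a ball $\Omega$, initial data and $\varphi_d\in L^2(\Omega)$ such that, for
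\[
\J=\tfrac12\|\varphi_1-\varphi_d\|^2+\tfrac12\|u\|^2,\qquad\Uad=\{u\in U:u\in[1,2]^N\text{ a.e.}\},
\]
problem (P) has a unique global minimizer, and no weak multiplier at this minimizer satisfies both $r_1\in\K_1$ and $-\lambda_1\in\K_1^\circ$.
\end{theorem}

\begin{proof}
1. \emph{The state.} Let $\varphi^*$ be the radial solution of $-\Delta\varphi^*=\varphi^*$ with $\varphi^*(0)=1$. It is the Bessel function $J_0(|x|)$ for $N=2$, and $\sin|x|/|x|$ for $N=3$. Let $t_1<t_2$ be its first two positive critical radii, and put $\Omega=\{|x|<t_2\}$. Then $\partial_n\varphi^*=0$, and $\varphi^*$ has mean zero. Its maximum is $1$. Its minimum lies in $(-1,0)$ and is attained exactly on the sphere $Z=\{|x|=t_1\}$.

Let $\psi_1$ be this minimum, so that $\psi_2=\psi_1+2>1$. Take $\varphi_{-1}=\varphi^*$ and $v_0=0$. The constant control $\bar u=(1,\dots,1)$ is orthogonal to $V$. Its state is therefore $\varphi_0=\varphi_1=\varphi^*$, $\mu=0$, $v=0$, with $a=0$. Thus $\K_1=\{z\in H^1(\Omega):z\ge0\text{ q.e.\ on }Z\}$.

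2. \emph{The objective.} For $z$ with mean zero, let $\mathcal Nz$ be the mean-zero solution of the homogeneous Neumann problem for $-\Delta$ with right-hand side $z$. Let $z^*$ minimize
\[
\tfrac12\|\nabla z\|^2+\tfrac1{2\tau}(\mathcal Nz,z)-\int_Zz\,dS
\]
over the functions in $H^1(\Omega)$ with mean zero. The minimizer is unique, hence radial, and it is nonzero. For $w^*=-\mathcal Nz^*/\tau-|Z|/|\Omega|$ and all $p,r\in H^1(\Omega)$,
\[
\tfrac1\tau(z^*,p)+(\nabla w^*,\nabla p)=0,\qquad(\nabla z^*,\nabla r)-(w^*,r)=\int_Zr\,dS .
\]
It follows that $\int_Zz^*dS=\|\nabla z^*\|^2+\tau\|\nabla w^*\|^2>0$. As $z^*$ is radial, $z^*\in\K_1$. The radial field $w^*\nabla\varphi^*$ is a gradient, so
\begin{equation}\label{spur}
B_1((z^*,w^*,0),\pi_1)=\int_Zr_1\,dS\qquad\text{for all }\pi_1 .
\end{equation}

Put $\varphi_d=\varphi^*+\delta z^*$ with $\delta>0$. In \eqref{W1}, choose $y$ to be zero at level $0$ and $(z^*,w^*,0)$ at level $1$. Then every weak multiplier at $\bar u$ satisfies
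\[
\int_Zr_1\,dS+\dual{\lambda_1}{z^*}=-\delta\|z^*\|^2<0 .
\]
This excludes that $r_1\in\K_1$ and $-\lambda_1\in\K_1^\circ$.

3. \emph{Optimality.} Let $u=\bar u+h\in\Uad$, and let $(\varphi^*+z,w,d)$ be its state at level $1$, with multiplier $\tilde a$. Level $0$ does not depend on $u$. Hence
\[
B_1((z,w,d),\pi_1)+(\tilde a,r_1)=(h,q_1),\qquad(\tilde a,z)\ge0,\qquad\nu_0=0 .
\]
Let $d^0\in V$ solve $\frac1\tau(\rho(\varphi^*)d^0,q)+(2\epsilon(d^0),\epsilon(q))=(h,q)$ for all $q\in V$. The solution operator of this symmetric Stokes problem is bounded from $L^2$ to $H^2\subset L^\infty$ \cite[Chapter I, Section 2]{Te}. By duality, $\|d^0\|\le C\|h\|_{L^1}$. Now
\[
B_1((z,w,d-d^0),\pi_1)+(\tilde a,r_1)=-(d^0\cdot\nabla\varphi^*,p_1)=(\varphi^*d^0,\nabla p_1).
\]
By \eqref{coerc} and Poincar\'e's inequality, $\|z\|\le C\|d^0\|\le C_0\|h\|_{L^1}$, with $C_0$ independent of $h$ and $\delta$.

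The components of $h$ are nonnegative, so $(\bar u,h)\ge\|h\|_{L^1}$. If $\delta C_0\|z^*\|\le1$, then
\[
\hat\J(u)-\hat\J(\bar u)=-\delta(z^*,z)+\tfrac12\|z\|^2+(\bar u,h)+\tfrac12\|h\|^2\ge\tfrac12\|h\|^2 .
\]
Thus $\bar u$ is the unique global minimizer.
\end{proof}

Without control constraints more is true. The velocity acts on $\varphi_i$ through $v_i\cdot\nabla\varphi_{i-1}$, so the relevant region is the diffuse interface of the preceding level,
\[
G_i=\{x\in I_{i-1}:\nabla\varphi_{i-1}(x)\ne0\},\qquad1\le i\le M-1 .
\]
On $I_{i-1}$ we have $-\Delta\varphi_{i-1}=\mu_{i-1}+\kappa\varphi_{i-2}\in H^2\subset C^{0,1/2}$. Hence $\varphi_{i-1}\in C^{2,1/2}_{loc}(I_{i-1})$, and $G_i$ is open. Let $G\subset\Sigma$ consist of the sets $G_i$, each placed in the copy with index $i$.

\begin{theorem}[Strong stationarity on the interface]\label{T:interface}
Let $\Uad=U$, and let $\bar u$ be B-stationary. Then there is an M-multiplier for the branch $\emptyset$ such that
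\[
-\lambda\in\K^\circ\qquad\text{and}\qquad\sigma r\ge0\ \text{ q.e.\ on }A\cap G .
\]
\end{theorem}

\begin{proof}
1. We first show that the differences of the $r$-components of elements of $\W$ are locally bounded in $C^{0,1/2}(G)$. Let $(p,r,q)$ be a difference of two elements of $\W$. Then $q=0$ by \eqref{W2}. Fix $i\ge1$, and write $\phi=\varphi_{i-1}$. Varying $w_i$ and $d_i$ in \eqref{W1} gives
\[
r_i=-\dv(m(\phi)\nabla p_i),\qquad(d\cdot\nabla\phi,p_i)=0\quad\forall d\in V .
\]
The first equation bounds $p_i$ in $H^2_{loc}(G_i)$. In the second, take $d=\partial_k\chi\,e_l-\partial_l\chi\,e_k$ with $\chi\in C_c^\infty(G_i)$. This shows that $\nabla p_i$ is parallel to $\nabla\phi$ in $G_i$.

Near a point of $G_i$, choose $C^2$ coordinates $(t,x')$ which range over a box and satisfy $t=\phi$. Then $p_i=F(t)$, where $F$ is bounded in $H^2$, and
\[
r_i=-\alpha F''(t)-\gamma F'(t),\qquad\alpha=m(\phi)|\nabla\phi|^2,\qquad\gamma=\dv(m(\phi)\nabla\phi).
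\]
Here $\alpha\in C^1$ is positive and $\gamma\in C^{0,1/2}$. Divide by $\alpha$ and average over $x'$. Both $F'$ and the average of $r_i/\alpha$ are bounded in $H^1$ of an interval, and hence in $C^{0,1/2}$. So $F''$ is bounded in $C^{0,1/2}$, and therefore so is $r_i$.

2. We use the notation \eqref{flip} and a reference measure $\omega_A$ for $A$. Fix $\pi^0\in\W$. By Lusin's theorem, there are countably many compact sets $Q_l\subset A\cap G$ which cover $\omega_A$-almost all of $A\cap G$ and on each of which $r_{\pi^0}$ is continuous. We may assume that $Q_l$ is the support of $\omega_A|_{Q_l}$.

On $G$ we represent $r_\pi$ as the sum of $r_{\pi^0}$ and a continuous function. By step 1 and the Arzel\`a--Ascoli theorem, every $r_\pi$ is continuous on $Q_l$, and weak convergence in $\W$ implies uniform convergence of $r_\pi$ on $Q_l$.

Let $(x_j)$ be a sequence in $G$ which contains a dense subset of every $Q_l$. Points have capacity zero because $N\ge2$. Hence there are Lipschitz functions $f_n:\Sigma\to[0,1]$ which vanish near $x_1,\dots,x_n$ and satisfy $f_n\to1$ in $H$. Let $\pi_n\in\W$ be given by Theorem \ref{T:select} for the branch $A\cap\{f_n=0\}$. Pass to a subsequence with $\pi_n\rightharpoonup\pi$.

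Let $x_j\in Q_l$ and $n\ge j$. By \eqref{Q1}, $r_{\pi_n}\ge0$ holds $\omega_A$-a.e.\ near $x_j$. By continuity on $Q_l$ and the support property, $r_{\pi_n}(x_j)\ge0$. Passing to the limit gives $r_\pi\ge0$ on every $Q_l$. Thus $r_\pi^-$ vanishes $\omega_A$-a.e.\ on $G$. Apply Lemma \ref{L:cap}(b) to $\chi r_\pi^-$, where $\chi$ is Lipschitz, positive on $G$ and zero elsewhere. We obtain $r_\pi\ge0$ q.e.\ on $A\cap G$.

3. Let $\zeta\in H_a$ be bounded and nonnegative. Then $f_n\zeta\to\zeta$ in $H$, and $\dual{\lambda_{\pi_n}}{f_n\zeta}\ge0$ by \eqref{Q2}. Hence $\dual{\lambda_\pi}\zeta\ge0$. By truncation, this holds for all nonnegative $\zeta\in H_a$. Condition \eqref{Q3} passes to the limit by the identity in \eqref{lsc} and weak lower semicontinuity.

So $(r_\pi,\lambda_\pi)$ satisfies \eqref{Q1}--\eqref{Q3} for $D=\emptyset$. As in the proof of Theorem \ref{T:main}, $\pi$ is an M-multiplier for $\emptyset$. Finally, $\K\subset\K_\emptyset(r)$ gives $-\lambda\in\K^\circ$.
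\end{proof}

\section{Conclusion}

For the semi-discrete Cahn--Hilliard--Navier--Stokes problem with the double-obstacle potential, piecewise M-stationarity is an exact dual description of B-stationarity. It holds at every local minimizer, for arbitrary convex control constraints and any number of time steps. It cannot be replaced by strong stationarity, which fails already for a tracking-type objective with box constraints.

Without control constraints, one multiplier satisfies the strong sign condition on $\lambda$ everywhere and the one on $r$ throughout the interface of the preceding time level. We have not decided whether, in this case, the sign of $r_i$ for $i\ge1$ can always be secured also on the part of the biactive set outside $G_i$.

\appendix
\section{Proof of Lemma \ref{L:cap}}

\begin{proof}
The set $Q=\{y\in H:y\le jf\text{ for some }j\in\mathbb N\}$ is a convex cone. It contains $\pm f$ and all nonpositive functions. Hence its polar $Q^\circ$ consists of the nonnegative $\omega\in H^*$ with $\int f\,d\omega=0$, that is, of those concentrated on $\{f=0\}$.

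(a) Every element of $Q^\circ$ vanishes on $\zeta$. By the bipolar theorem there are $y_n\in Q$ with $y_n\to\zeta$. Take $\zeta_n=y_n^+\wedge\zeta$.

(b) Let $(\omega_j)$ be dense in $Q^\circ$, and put $\omega=\sum_j2^{-j}\omega_j/(1+\|\omega_j\|)$. If $z=0$ $\omega$-a.e., then every $\omega_j$ vanishes on $|z|$, and so does every element of $Q^\circ$. Thus $|z|$ lies in the closure of $Q$. All elements of this closure are nonpositive q.e.\ on $\{f=0\}$.

(c) We have $|z_n-z|\rightharpoonup0$ in $H$, and therefore $\int|z_n-z|\,d\omega\to0$.
\end{proof}

\end{document}
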